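\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\seq}{\mathrm{seq}}

\begin{document}
\title[Maximal green sequences via explicit $c$-vectors]
{Maximal green sequences for CGL extensions \\ via explicit $c$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yakimov's theorem that the cluster structures on symmetric quantum and Poisson Cauchon--Goodearl--Letzter extensions have maximal green sequences. The seeds along these sequences are indexed by permutations. We show that their $c$-vectors are the differences $e_a-e_b$, where $a$ and $b$ are successive entries of the permutation within one layer. This is checked by a single application of the mutation rule, and the theorem is read off from it. The same formula determines exactly which layered $T$-systems are maximal green sequences.
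\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting}
Along a sequence of mutations in a cluster algebra \cite{FZ1}, every exchangeable index carries an integer vector, its $c$-vector \cite{FZ4}. Keller \cite{K} called the index green or red according to the sign of this vector. A maximal green sequence uses only green indices and leaves all indices red. Such sequences produce quantum dilogarithm identities \cite{K}, and their existence enters the construction of canonical bases in \cite{GHKK}. The subject is surveyed in \cite{DK}.

Two lines of earlier work are close to the argument given here.
\begin{enumerate}
\item[(a)] \emph{Reflections.} For an acyclic initial seed, $c$-vectors are roots and mutation changes them by reflections, as shown by Speyer and Thomas \cite{ST} and by Seven \cite{Se}. Qiu \cite{Q} obtained green sequences of acyclic quivers from $c$-sortable words. For Dynkin quivers, reduced expressions of the longest element that are adapted to the orientation give maximal green sequences, see for instance \cite[Sect.~3]{KKN}.
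\item[(b)] \emph{Layers.} Shen and Weng \cite[Theorem 4.1]{SW} treated double Bott--Samelson cells by comparing each level of the quiver with the case of a single level. Bucher, Machacek, Runburg, Yeck and Zewde \cite{BMRYZ} gave a general method for shuffling maximal green sequences of subquivers. They observed that under their condition each $c$-vector stays supported in one subquiver.
\end{enumerate}

\subsection{CGL extensions}
Let $R$ be a symmetric quantum or Poisson Cauchon--Goodearl--Letzter (CGL) extension with $N$ generators, subject to the conditions on scalars recalled in Section \ref{sCGL}. Goodearl and Yakimov \cite{GY1,GY2} constructed a quantum, respectively classical, cluster structure on $R$. It comes with a partition of $[1,N]$ into \emph{layers} and with a seed $\Sigma_\tau$ for each element of
\[
\Xi_N:=\{\tau\in S_N \mid \tau([1,j]) \text{ is an interval for all } j\in[1,N]\}.
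\]
Call a reduced expression $\bw$ of the longest element $w_\circ\in S_N$ \emph{contiguous} if all of its initial subwords lie in $\Xi_N$. The seeds of two consecutive initial subwords are equal or differ by one mutation, so $\bw$ determines a mutation sequence $\seq(\bw)$. Our purpose is to give a simpler proof of the following result.

\begin{thmintro}[{Yakimov \cite[Theorems A and 5.6]{Y}}]
\label{thmA}
For every contiguous reduced expression $\bw$ of $w_\circ$, the sequence $\seq(\bw)$ is a maximal green sequence for the initial seed $\Sigma_\id$ of $R$.
\end{thmintro}

The proof consists of writing down the $c$-vectors. If the elements of a layer appear in the one-line notation of $\tau$ in the order $a_1,\ldots,a_l$, then the $c$-vectors of $\Sigma_\tau$ in that layer are the type $A$ roots
\[
e_{a_1}-e_{a_2},\quad e_{a_2}-e_{a_3},\quad \ldots,\quad e_{a_{l-1}}-e_{a_l}.
\]
A reduced expression interchanges only increasing pairs, so every mutation is green. All pairs in $w_\circ$ are decreasing, so at the end every index is red.

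In \cite{Y}, Theorem \ref{thmA} is deduced from the statement that full layered $T$-systems are maximal green sequences \cite[Theorem B]{Y}. We do not need that statement, but our computation proves it as well, together with a necessary and sufficient condition. Write $t_k$ for the transposition of $k$ and its successor in its layer.

\begin{thmintro}
\label{thmB}
A layered $T$-system $k_1,\ldots,k_r$ is a maximal green sequence if and only if $t_{k_1}\cdots t_{k_r}$ is a reduced expression of the permutation that reverses every layer. This condition holds for all full layered $T$-systems.
\end{thmintro}

Theorem \ref{thmB} is established in Section \ref{sT} and Theorem \ref{thmA} in Section \ref{sMain}.
\medskip

\noindent
\textbf{Remark.}
(1) The proof of Theorem \ref{thmA} is Lemma \ref{lstep} together with the induction in Theorem \ref{tmain}. Its only outside input is the construction of the seeds $\Sigma_\tau$ (Theorem \ref{tGY}), which is also the starting point of \cite{Y}. It uses neither the results of \cite{Y} nor sign coherence.

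(2) The proof in \cite{Y} has three stages: an analysis of shuffled mutation sequences of the $A_n$ quiver (Lemma 4.8 there, with a reference to \cite{GM}); an induction that matches truncations of the mutated framed quiver with mutated framed $A_n$ quivers (Theorem 4.10); and a description of paths in $\Xi_N$ showing that they give shuffles of the required kind (Lemma 5.4, Propositions 5.5 and 5.7). Our proof of Theorem \ref{thmA} needs none of the three.

(3) The ideas that a green mutation can act as a reflection, and that $c$-vectors can be confined to layers, come from (a) and (b) above. Our contribution is to combine them in a closed formula, which holds without acyclicity and serves as the whole induction hypothesis. In the Poisson case, the matrix given by this formula also occurs in the work of Liu, Lu and Mi \cite[Sect.~1.2]{LLM}, who use it to express the exchange matrix of $\Sigma_\tau$ through that of $\Sigma_\id$. We do not use their result.

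\subsection*{Notation}
We write $[j,k]=\{j,\ldots,k\}$ and $s_p=(p\ \ p+1)\in S_N$. The one-line notation of $\tau\in S_N$ is $[\tau(1)\,\ldots\,\tau(N)]$, so passing from $\tau$ to $\tau s_p$ interchanges the entries in positions $p$ and $p+1$. The initial subwords of $\bw=s_{p_1}\cdots s_{p_M}$ are $\bw_{\le i}=s_{p_1}\cdots s_{p_i}$ for $0\le i\le M$. The standard basis of $\Zset^N$ is $e_1,\ldots,e_N$.

\section{Preliminaries on green sequences and layers}
This section fixes our conventions for mutations and the coordinates in which $c$-vectors will be computed.

\subsection{Maximal green sequences}
Let $\ex$ be a finite set and $B=(b_{ij})$ a skew-symmetrizable integer $\ex\times\ex$ matrix. Mutation at $k\in\ex$, of $B$ or of $B$ with extra rows, is the involution $\mu_k$ given by
\[
b'_{ij}=\begin{cases}
-b_{ij}, & \text{if } k\in\{i,j\},\\
b_{ij}+\frac12\big(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|\big), & \text{otherwise.}
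\end{cases}
\]
Apply a sequence of mutations to $\widehat B=\left[\begin{smallmatrix}B\\ \mathrm{Id}\end{smallmatrix}\right]$. The columns $c_j\in\Zset^\ex$ of the lower half of the resulting matrix are its \emph{$c$-vectors}.

\begin{definition}[Keller \cite{K}]
An index $j$ is \emph{green} if $c_j\ge0$ and \emph{red} if $c_j\le 0$, coordinatewise. A mutation sequence is \emph{green} if each of its steps is performed at an index that is green at that moment. It is \emph{maximal green} if, moreover, all indices are red after the last step.
\end{definition}

When $k$ is green, the mutation rule for the lower half reads
\begin{equation}
\label{cmut}
c'_k=-c_k,\qquad c'_j=c_j+\max(b_{kj},0)\,c_k\quad\text{for } j\ne k,
\end{equation}
where $(b_{ij})$ is the current upper half.

\subsection{Layers}
\label{slayers}
Let $\eta:[1,N]\to\Zset$ be a function. Its nonempty level sets are called \emph{layers}. The predecessor and successor of $k$ in its layer are denoted by $k[-1]$ and $k[1]$; they are $-\infty$ and $\infty$ when they do not exist. Put
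\[
\ex:=\{k\in[1,N]\mid k[1]\neq\infty\}.
\]
Every finite totally ordered set with a partition arises as such a set $\ex$: adjoin a new largest element to each part.

Let $W\subseteq S_N$ be the group of permutations that preserve every layer. It is a product of symmetric groups, with Coxeter generators $t_k:=(k\ \ k[1])$ for $k\in\ex$. Its longest element $\pi_\circ$ reverses every layer. It acts on $\Zset^N$ by $\pi e_a=e_{\pi(a)}$.

We regard $\Zset^\ex$ as a sublattice of $\Zset^N$ by identifying its standard basis with the linearly independent vectors
\[
\alpha_j:=e_j-e_{j[1]},\qquad j\in\ex .
\]
\emph{Signs of $c$-vectors always refer to this basis.} The initial $c$-vectors are thus $c_j=\alpha_j$. If $a<b$ lie in one layer, then $e_a-e_b=\alpha_a+\alpha_{a[1]}+\cdots+\alpha_{b[-1]}$. Hence, for $\pi\in W$, the nonzero vector $\pi\alpha_j=e_{\pi(j)}-e_{\pi(j[1])}$ satisfies
\begin{equation}
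\label{sign}
\pi\alpha_j\ge0\ \text{ if }\ \pi(j)<\pi(j[1]),\qquad
\pi\alpha_j\le0\ \text{ if }\ \pi(j)>\pi(j[1]).
\end{equation}

\section{Quantum and Poisson CGL extensions}
\label{sCGL}
This section recalls the algebras and the seeds to which Theorem \ref{thmA} refers. Only Theorem \ref{tGY} is used later.

\subsection{The two classes of algebras}
Consider an iterated Ore extension, or an iterated Poisson--Ore extension in characteristic $0$,
\[
R=\KK[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N].
\]
Let $R_k$ be the subalgebra generated by $x_1,\ldots,x_k$. For $a\in R_{k-1}$, the element $\sigma_k(a)x_k+\delta_k(a)$ equals $x_ka$ in the first case and $\{x_k,a\}$ in the second.

\begin{definition}
The algebra $R$ is a \emph{quantum} (respectively \emph{Poisson}) \emph{CGL extension} if a torus $T$ acts rationally on it by algebra (respectively Poisson) automorphisms so that:
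\begin{enumerate}
\item[(i)] each $x_k$ is an eigenvector and each $\delta_k$ is locally nilpotent;
\item[(ii)] each $\sigma_k$ is the action of some $h_k\in T$ (respectively $h_k\in\operatorname{Lie}T$) whose eigenvalue $\lambda_k$ on $x_k$ is not a root of unity (respectively is nonzero).
\end{enumerate}
It is \emph{symmetric} if the same holds for the order $x_N,\ldots,x_1$ of the generators.
\end{definition}

Up to a scalar, $R_k$ has exactly one homogeneous prime (respectively Poisson-prime) element $y_k$ outside $R_{k-1}$. There is a function $\eta:[1,N]\to\Zset$, with uniquely determined layers, such that after rescaling $y_k=x_k$ if $k[-1]=-\infty$ and $y_k\in y_{k[-1]}x_k+R_{k-1}$ otherwise; see \cite[Sect.~1.3]{GY1} and \cite[Theorem 5.5]{GY2}. We apply Section \ref{slayers} to this $\eta$.

As in \cite{Y}, we always assume that $R$ is symmetric and satisfies the following conditions on scalars.
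\begin{enumerate}
\item[(Q)] In the quantum case, write $h_k\cdot x_j=\lambda_{kj}x_j$ for $j<k$. The $\lambda_{kj}$ have square roots in $\KK$ that generate a subgroup of $\KK^\times$ without elements of order $2$. In addition, there are positive integers $d_n$ with $\lambda_k^{d_{\eta(j)}}=\lambda_j^{d_{\eta(k)}}$ whenever $j[-1]$ and $k[-1]$ are finite.
\item[(P)] In the Poisson case, $\lambda_k/\lambda_j\in\Qset_{>0}$ for all $j$ and $k$.
\end{enumerate}

\subsection{The Goodearl--Yakimov seeds}
For $\tau\in S_N$, let $\pi_\tau\in W$ record the order in which $\tau$ lists each layer. That is, for a layer $\{j_1<\cdots<j_l\}$,
\begin{equation}
\label{pitau}
\pi_\tau(j_1),\ldots,\pi_\tau(j_l)\ \text{ appear from left to right in }\ [\tau(1)\,\ldots\,\tau(N)].
\end{equation}
In the notation of \cite{GY1,GY2,Y}, $\pi_\tau=\tau_\bullet^{-1}$. Clearly $\pi_\id=\id$ and $\pi_{w_\circ}=\pi_\circ$.

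We take exchange matrices with the sign chosen in \cite{Y}, which is opposite to that of \cite{GY1,GY2}. The other sign is treated in Remark \ref{rsign}.

\begin{theorem}[Goodearl--Yakimov]
\label{tGY}
The algebra $R$ is a quantum, respectively classical, cluster algebra with exchangeable indices $\ex$. It has seeds $\Sigma_\tau$, $\tau\in\Xi_N$, whose $[1,N]\times\ex$ exchange matrices $\widetilde B_\tau=(b^\tau_{ij})$ have the following properties.
\begin{enumerate}
\item[(a)] There are positive integers $d_n$ with $d_{\eta(i)}b^\tau_{ij}=-d_{\eta(j)}b^\tau_{ji}$ for all $i,j\in\ex$.
\item[(b)] Let $\tau$ and $\tau'=\tau s_p$ lie in $\Xi_N$, and suppose that $a:=\tau(p)<b:=\tau(p+1)$. If $\eta(a)\ne\eta(b)$, then $\Sigma_{\tau'}=\Sigma_\tau$. If $\eta(a)=\eta(b)$, then $\Sigma_{\tau'}=\mu_k(\Sigma_\tau)$ with $k=\pi_\tau^{-1}(a)$.
\item[(c)] In the second case of {\rm(b)}, $b^\tau_{jk}=-1$ for $j=k[\pm1]$ (when finite), and $b^\tau_{jk}\ge0$ for all other $j$.
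\end{enumerate}
\end{theorem}

This is \cite[Theorem 8.2 and Proposition 8.13]{GY1} in the quantum case and \cite[Theorem 11.1 and Proposition 11.8]{GY2} in the Poisson case. Part (c) records the exchange relation by which those papers link the seeds: one of its monomials is the product of the variables indexed by $k[-1]$ and $k[1]$. The theorem makes no assertion about principal coefficients or $c$-vectors. We denote the $\ex\times\ex$ part of $\widetilde B_\tau$ by $B_\tau$.

\section{Layered $T$-systems and their $c$-vectors}
\label{sT}
This section contains the computation behind both theorems, followed by the proof of Theorem \ref{thmB}. The function $\eta$ is arbitrary.

\subsection{One mutation}
\begin{definition}
An index $k\in\ex$ is a \emph{$T$-vertex} of $B=(b_{ij})$ if, for all $j\in\ex$,
\[
b_{kj}=1\ \text{ when } j=k[\pm1],\qquad b_{kj}\le0\ \text{ otherwise.}
\]
\end{definition}

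\begin{lemma}
\label{lstep}
Suppose that at some stage of a mutation sequence there is $\pi\in W$ with $c_j=\pi\alpha_j$ for all $j\in\ex$. Let $k$ be a $T$-vertex of the current matrix such that $\pi(k)<\pi(k[1])$. Then $k$ is green, and after mutation at $k$ the $c$-vectors are $c'_j=\pi t_k\alpha_j$.
\end{lemma}

\begin{proof}
The index $k$ is green by \eqref{sign}. Rule \eqref{cmut} gives the formula on the left below. Interchanging $e_k$ and $e_{k[1]}$ in $\alpha_j=e_j-e_{j[1]}$ gives the one on the right:
\[
c'_j=\begin{cases}-c_k,& j=k,\\ c_j+c_k,& j=k[\pm1],\\ c_j,&\text{otherwise,}\end{cases}
\qquad\quad
t_k\alpha_j=\begin{cases}-\alpha_k,& j=k,\\ \alpha_j+\alpha_k,& j=k[\pm1],\\ \alpha_j,&\text{otherwise.}\end{cases}
\]
Now apply $\pi$ to the formula on the right.
\end{proof}

\begin{example}
Take the layers $\{1,3,5\}$ and $\{2,4\}$, so that $\ex=\{1,2,3\}$. Let $B$ be skew-symmetric with $b_{13}=b_{21}=b_{32}=1$. Each step of the sequence $1,3,2,1$ is at a $T$-vertex, and the $c$-vectors evolve as follows.
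\[
\begin{array}{c|cc|ccc}
\text{mutation}&\pi(1)\,\pi(3)\,\pi(5)&\pi(2)\,\pi(4)&c_1&c_3&c_2\\ \hline
&1\,3\,5&2\,4&\alpha_1&\alpha_3&\alpha_2\\
1&3\,1\,5&2\,4&-\alpha_1&\alpha_1+\alpha_3&\alpha_2\\
3&3\,5\,1&2\,4&\alpha_3&-\alpha_1-\alpha_3&\alpha_2\\
2&3\,5\,1&4\,2&\alpha_3&-\alpha_1-\alpha_3&-\alpha_2\\
1&5\,3\,1&4\,2&-\alpha_3&-\alpha_1&-\alpha_2
\end{array}
\]
\end{example}

\subsection{Proof of Theorem \ref{thmB}}
This subsection is not needed for Theorem \ref{thmA}.

\begin{definition}
A mutation sequence $k_1,\ldots,k_r$ is a \emph{layered $T$-system} for $B$ if each $k_i$ is a $T$-vertex of $\mu_{k_{i-1}}\cdots\mu_{k_1}(B)$. It is \emph{full} if the following holds for every layer, with $j_1<\cdots<j_l$ denoting its exchangeable elements. The steps in the layer can be labelled bijectively by the pairs $(n,i)$ of positive integers with $n+i\le l+1$, so that step $(n,i)$ is at $j_i$ and comes after the steps $(n,i-1)$ and $(n-1,i+1)$, whenever these exist.
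\end{definition}

This includes the systems of \cite[Definitions 4.1 and 4.3]{Y}, which are phrased in terms of valued quivers framed by arrows $i\to i'$. For that framing to correspond to $\widehat B$, an arrow $j\to k$ has to be read as $b_{kj}>0$. The requirement in \cite{Y} that the arrows into $k$ be simple arrows from $k[\pm1]$ then makes $k$ a $T$-vertex.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $\pi_i=t_{k_1}\cdots t_{k_i}$. Counting inversions in each layer shows that $t_{k_1}\cdots t_{k_r}$ is reduced if and only if $\pi_{i-1}(k_i)<\pi_{i-1}(k_i[1])$ for all $i$. Suppose that these inequalities hold before step $i$. By Lemma \ref{lstep}, the $c$-vectors at that moment are $\pi_{i-1}\alpha_j$. By \eqref{sign}, step $i$ is then green exactly when the $i$-th inequality holds. So the sequence is green if and only if the word is reduced. In that case the final $c$-vectors are $\pi_r\alpha_j$, and by \eqref{sign} they are all nonpositive if and only if $\pi_r=\pi_\circ$.

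Now let the system be full. Transpositions from different layers commute, so we may consider one layer at a time. For $m<n$, step $(n,i)$ comes after $(m,i+n-m)$, and hence after every $(m,h)$ with $h\le i+1$. Thus two steps that occur out of lexicographic order are at indices $j_i$ and $j_h$ with $h\ge i+2$, and their transpositions commute. Sorting the steps lexicographically therefore uses only commutation relations. The result is
\[
(t_{j_1}\cdots t_{j_l})(t_{j_1}\cdots t_{j_{l-1}})\cdots(t_{j_1}),
\]
the standard reduced expression of the reversal of the layer.
\end{proof}

\section{Maximal green sequences for CGL extensions}
\label{sMain}
This section proves Theorem \ref{thmA}, in the quantum and Poisson cases at once.

\subsection{Proof of Theorem \ref{thmA}}
Let $\bw=s_{p_1}\cdots s_{p_M}$ be a contiguous reduced expression of $w_\circ$. Its $i$-th letter interchanges the entries $a=\tau(p_i)$ and $b=\tau(p_i+1)$ of $\tau=\bw_{\le i-1}$, and $a<b$ because $\bw$ is reduced. By definition, this letter contributes the mutation at $\pi_\tau^{-1}(a)$ to $\seq(\bw)$ if $\eta(a)=\eta(b)$, and contributes nothing otherwise. By Theorem \ref{tGY}(b), the mutations from the first $i$ letters take $B_\id$ to $B_{\bw_{\le i}}$.

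\begin{theorem}
\label{tmain}
The sequence $\seq(\bw)$ is a maximal green sequence for $B_\id$. For each initial subword $\tau$ of $\bw$, the $c$-vectors at the seed $\Sigma_\tau$ are
\begin{equation}
\label{formula}
c_j=\pi_\tau\alpha_j=e_{\pi_\tau(j)}-e_{\pi_\tau(j[1])},\qquad j\in\ex.
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{formula} holds for $\tau=\id$. Assume it for $\tau$, and let the next initial subword $\tau'$ arise by interchanging the adjacent entries $a<b$.

If $\eta(a)\ne\eta(b)$, then there is no mutation and $\pi_{\tau'}=\pi_\tau$. So \eqref{formula} holds for $\tau'$.

If $\eta(a)=\eta(b)$, we mutate at $k=\pi_\tau^{-1}(a)$. Since $b$ directly follows $a$ in $\tau$, definition \eqref{pitau} gives
\[
\pi_\tau(k)=a<b=\pi_\tau(k[1])\qquad\text{and}\qquad\pi_{\tau'}=\pi_\tau t_k.
\]
By Theorem \ref{tGY}(a), $b^\tau_{kj}=-(d_{\eta(j)}/d_{\eta(k)})\,b^\tau_{jk}$, so Theorem \ref{tGY}(c) shows that $k$ is a $T$-vertex of $B_\tau$. By Lemma \ref{lstep}, this mutation is green and \eqref{formula} holds for $\tau'$.

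At the end $\pi_\tau=\pi_\circ$ is decreasing on every layer, so all indices are red by \eqref{sign}.
\end{proof}

\subsection{Complements}
\begin{remark}[Length]
A reduced expression of $w_\circ$ interchanges each pair $a<b$ exactly once. So the $c$-vectors at which $\seq(\bw)$ mutates are the vectors $e_a-e_b$ with $a<b$ in a common layer, each occurring once. The length of $\seq(\bw)$ is therefore $\sum_L\binom{|L|}{2}$, summed over the layers $L$. This is the count in \cite[Theorem 5.6]{Y}, once the product in \cite[Eq.~(4.3)]{Y} is read as a sum, with $\ell(t)=|L|-1$.
\end{remark}

\begin{remark}[Contiguous paths]
The statement in \cite[Theorem 5.6]{Y} uses \emph{contiguous paths} from $\id$ to $w_\circ$. Each step of such a path pulls an entry $a$ past a larger right neighbour, and $a$ may be pulled only when $1,\ldots,a-1$ stand to its right. Theorem \ref{tmain} covers all these paths. Indeed, each step creates an inversion, so the path spells a reduced expression. If $m$ is the largest entry pulled so far, then $m+1,\ldots,N$ still appear in this order. Also $m-1$ stands to the right of $m$, so it has been pulled, and continuing downwards we see that $m,m-1,\ldots,1$ appear in this order. Every shuffle of these two lists lies in $\Xi_N$.

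In particular, contiguous reduced expressions exist. Pulling $1,2,\ldots,N-1$ in turn as far as possible gives $(s_1\cdots s_{N-1})(s_1\cdots s_{N-2})\cdots(s_1)$.
\end{remark}

\begin{remark}[The opposite sign]
\label{rsign}
With the sign convention of \cite{GY1,GY2}, the reverse of $\seq(\bw)$ is a maximal green sequence for the seed $\Sigma_{w_\circ}$. To see this, negate all the extended matrices along $\seq(\bw)$, which commutes with mutation, and read them backwards. The vectors $-\pi_\circ\alpha_j$ are the $\alpha_j$ in another order, so the first matrix is $\left[\begin{smallmatrix}-B_{w_\circ}\\ \mathrm{Id}\end{smallmatrix}\right]$ up to the order of its lower rows. Each step is again at a $c$-vector $e_a-e_b$ with $a<b$, and the last matrix has lower half $-\mathrm{Id}$.
\end{remark}

\end{document}
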